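\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The Hermitian covering criterion of Hu, Ma and Wang]
{A short proof of the Hermitian covering criterion\\
for the maximal curves of Hu, Ma and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
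For a prime power $q>2$ and integers $n\ge2$ and $1\le r\le2n-1$,
Hu, Ma and Wang defined an $\F_{q^{2n}}$-maximal curve $T_{q,n,r}$
and showed that the Hermitian curve $\HH_{q^n}$ covers it exactly
when $\min(r,2n-r)$ divides $n$. We give a short proof of this
criterion. It rests on one lemma: if a quotient of coprime forms of
degree less than $2N/3$ is an $m$-th power on a nonsingular plane
curve of degree $N$, where $m\ge3$, then both forms are $m$-th powers.
The lemma is applied twice, to products of tangent lines.
We also give short proofs of maximality and of their theorem on
automorphism groups and isomorphism classes.
\end{abstract}
\maketitle

\section{Introduction}

A curve of genus $g$ over $\F_{Q^2}$ is maximal when it has
$Q^2+1+2gQ$ rational points, the largest number allowed by the
Hasse--Weil bound. The basic example is the Hermitian curve
$\HH_Q\colon b^Q+b=a^{Q+1}$. Every curve that it covers over
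$\F_{Q^2}$ is again maximal, as Serre observed
\cite[Proposition~6]{Lachaud1987}.

The first maximal curves shown not to arise in this way are due to
Giulietti and Korchm\'aros \cite{GK2009}. They were generalized in
\cite{GGS2010,BM2018}. For these generalizations, with $q>2$, Galois
coverings by the Hermitian curve were excluded in
\cite{DM2012,BM2018}, and arbitrary coverings by Ma and Wang
\cite{MW2026}. Hu, Ma and Wang \cite{HMW2026} then found a family
$T_{q,n,r}$, which includes the curves of Abd\'on, Bezerra and Quoos
\cite{ABQ2009} for $q>2$, and decided the covering question for
every member.

More recently, Ma and Wang \cite[Theorem~B]{MW2026b} proved that a
separable covering of degree at most $Q/3$ from $\HH_Q$ to a maximal
curve of genus at least two is Galois. For $q\ge5$ this reduces the
question for $T_{q,n,r}$ to Galois coverings, but for $q=3$ the
Hurwitz formula allows degrees near $Q/2$.
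The present paper gives a direct proof of the criterion of
\cite{HMW2026}, uniform in $q$. No result of
\cite{HMW2026,MW2026,MW2026b} is assumed.

\subsection{Results}

Curves are projective, nonsingular and geometrically irreducible,
and a covering is any nonconstant morphism. Fix a prime power $q>2$
and integers $n\ge2$ and $1\le r\le2n-1$, and set
\[
 Q=q^n,\quad N=Q+1,\quad A=q^r,\quad c=q-1,\quad
 R=\frac{A-1}{c},\quad \delta=\gcd(N,R).
\]
Let $k=\F_{Q^2}$, and let $\eta\in k^*$ satisfy $\eta^Q=-\eta$.
The curve $T=T_{q,n,r}$ has function field $k(y,z)$, where
\begin{equation}
\label{eq:model}
 z^N=\eta^{-R}y(1-y^c)^R.
\end{equation}
The following statements are Theorems~1.1, 1.2 and~1.4 of
\cite{HMW2026}. The second is the main theorem.

\begin{theorem}
\label{thm:maximal}
The curve $T$ has genus $g=c(N-\delta)/2$ and is maximal over $k$.
\end{theorem}

\begin{theorem}
\label{thm:cover}
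A covering $\HH_Q\to T$ over $\kb$ exists if and only if
$\min(r,2n-r)$ divides $n$. In that case there is a Galois covering
defined over $k$.
\end{theorem}

\begin{theorem}
\label{thm:aut}
Suppose that $1<r<n$ and $\delta=1$. The automorphism group of $T$
over $\kb$ is cyclic of order $cN$, and consists of the maps
$(y,z)\mapsto(\lambda^Ny,\lambda z)$ with $\lambda^{cN}=1$.
For fixed $q,n$, different values of $r$ satisfying these hypotheses
give curves that are not isomorphic over $\kb$.
\end{theorem}

\subsection{Methods}

The difficult part of Theorem~\ref{thm:cover} is that a covering with
$1<r<n$ forces $r\mid n$. The proof in \cite{HMW2026} first descends
the covering to $k$, using maximality. It then finds every
ramification index above $y=0$ and $y=\infty$, by studying the
residues modulo $Q$ of the vanishing orders of four sequences of
functions.

We replace these steps by Lemma~\ref{lem:power}, on extracting roots
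on a plane curve. Put $s=Q/A$. Products of tangent lines express $z^s$
and $y/z^{s+1}$ as quotients of coprime forms of small degree.
The first function is an $s$-th power, and the second is an $R$-th
power by \eqref{eq:model}. By the lemma the forms themselves are
powers, and their roots give an equation for $\HH_Q$. Restricting that
equation to a line shows that $Q$ is a power of $A$.
The argument takes place over $\kb$. It uses no maximality, descent,
residue calculation or automorphism of $\HH_Q$.

Several ideas are borrowed. Representing pullbacks by forms, so that
relations of degree less than $N$ become polynomial identities whose
factors can be compared, is the method of \cite[Section~3]{MW2026}.
Lemma~\ref{lem:power} carries it from degree $N/2$ to degree $2N/3$,
which is needed for $q=3$. The $R$-th root in \eqref{eq:Rth-power} is
an auxiliary function of \cite{HMW2026}, and the comparison of
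coefficients in Section~\ref{sec:completion} is a one-variable version
of the last step there. The genus computation and the two
substitutions in Section~\ref{sec:subcovers} also come from
\cite{HMW2026}, and are included for completeness.

Maximality follows from the classical point count by Jacobi sums.
For Theorem~\ref{thm:aut} we show that the sum of the $q+1$
ramification points of $y$ is the only effective divisor in an
intrinsic divisor class. This removes the study of stabilizers and
orbits in \cite{HMW2026}, and leaves only their comparison of Kummer
exponents.

\subsection{Organization}

Section~\ref{sec:family} proves Theorem~\ref{thm:maximal} and the
existence part of Theorem~\ref{thm:cover}.
Section~\ref{sec:noncover} proves the non-covering part, and
Section~\ref{sec:aut} proves Theorem~\ref{thm:aut}.
Sections~\ref{sec:maximality} and~\ref{sec:aut} are not needed for the
main theorem.

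\section{The family of maximal curves}
\label{sec:family}

\subsection{Ramification and genus}

The right side of \eqref{eq:model} has order $1$ at $y=0$, order $R$
at each $\alpha\in\F_q^*$, and order $-A$ at infinity.
By Kummer theory \cite[Proposition~3.7.3]{Stichtenoth2009}, the map $y$
is a tame cyclic covering of degree $N$, branched only at these
points. There is one point $P_0$ above $0$, one point $P_\infty$ above
$\infty$, and there are $\delta$ points above each $\alpha$. Hence
\begin{equation}
\label{eq:divisors}
 (y)=N(P_0-P_\infty),\qquad \ord_{P_0}z=1,\qquad
 (z)_\infty=AP_\infty,
\end{equation}
and the Hurwitz formula yields
\begin{equation}
\label{eq:genus}
 2g=c(N-\delta).
\end{equation}

\subsection{Maximality}
\label{sec:maximality}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
The function $v=(\eta/(1-y^c))^{R/\delta}z^{N/\delta}$ satisfies
$v^\delta=y$, so it maps the $\delta$ points above $\alpha\in\F_q^*$
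bijectively to the $\delta$-th roots of $\alpha$. These roots lie in
$k$, because $\alpha\in\F_Q^*=(k^*)^N$ and $\delta\mid N\mid Q^2-1$.
Thus all $2+c\delta$ points above $\F_q\cup\{\infty\}$ are rational,
and
\[
 \#T(k)=2+c\delta+\sum_{\psi}S(\psi),\qquad
 S(\psi)=\sum_{y\in k\setminus\F_q}
 \psi(y)\,\psi^R\Bigl(\frac{1-y^c}{\eta}\Bigr),
\]
where $\psi$ runs over the $N$ characters of $k^*/\F_Q^*$.
The $\delta$ characters with $\psi^R=1$ contribute
$Q^2-q-c(\delta-1)$, which together with $2+c\delta$ makes $Q^2+1$.
By \eqref{eq:genus}, it is enough to show that $S(\psi)=cQ$ whenever
$\rho=\psi^R$ is nontrivial.

Since $\psi$ is trivial on $\F_q^*$, there are $c$ characters $\chi$ of
$k^*$ with $\chi^c=\psi$, and
$\sum_{y^c=t}\psi(y)=\sum_\chi\chi(t)$ for $t\in k^*$. Therefore
\[
 S(\psi)=\rho(\eta)^{-1}\sum_\chi J(\chi,\rho),\qquad
 J(\chi,\rho)=\sum_{t\ne0,1}\chi(t)\rho(1-t).
\]
Let $\theta$ be the canonical additive character of $k$, and write
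$\tau(\chi)=\sum_{x\ne0}\chi(x)\theta(x)$. We have
$\chi\rho=\chi^A\ne1$, and $\tau(\chi^A)=\tau(\chi)$ because
$\theta(x^A)=\theta(x)$. The standard formula
$J(\chi,\rho)=\tau(\chi)\tau(\rho)/\tau(\chi\rho)$
\cite[Theorem~5.21]{LN1997} thus gives $J(\chi,\rho)=\tau(\rho)$.
Finally, the sum of $\theta$ over a coset $x\F_Q^*$ is $Q-1$ if
$x^Q+x=0$, that is, for the coset of $\eta$, and is $-1$ otherwise.
This gives Stickelberger's value $\tau(\rho)=Q\rho(\eta)$, and so
$S(\psi)=cQ$.
\end{proof}

\subsection{Symmetry and Hermitian subcovers}
\label{sec:subcovers}

\begin{proposition}
\label{prop:symmetry}
The curves $T_{q,n,r}$ and $T_{q,n,2n-r}$ are isomorphic over $k$.
\end{proposition}
\begin{proof}
Let $A',R'$ be the parameters belonging to $2n-r$, and put
$B=(Q-1)/c$. Then $BN=RA'+R'$, and
$\epsilon=(-1)^{R'}\eta^{BN}$ satisfies $\epsilon^c=1$.
For $y'=\epsilon/y$ and $z'=(1-y^c)^B/z^{A'}$ we find
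\[
 (z')^N=\eta^{RA'}y^{-A'}(1-y^c)^{R'}
       =\eta^{-R'}y'\bigl(1-(y')^c\bigr)^{R'}.
\]
So $k(y',z')$ is the function field of $T_{q,n,2n-r}$. It has degree
$N$ over $k(y')=k(y)$, and hence equals $k(y,z)$.
\end{proof}

\begin{proposition}
\label{prop:existence}
If $r\mid n$, then $T$ is a Galois quotient of $\HH_Q$ over $k$.
\end{proposition}
\begin{proof}
Put $s=Q/A$, and on $\HH_Q$ put $x=\eta b$ and
$h=x+x^A+\cdots+x^{s}$. Then $h-h^A=x-x^Q=\eta a^N$, so $y=h^R$ and
$z=a^R$ satisfy \eqref{eq:model}. The function $y$ has degree $sRN$ on
$\HH_Q$ and degree $N$ on $T$, so this covering has degree $sR$.
It is invariant under the $sR$ automorphisms
$(x,a)\mapsto(\zeta^Nx+\beta,\zeta a)$ with $\zeta^R=1$ and
$\beta\in\ker\Tr_{\F_Q/\F_A}$, all of which are defined over $k$.
\end{proof}

\section{Non-covering by the Hermitian curve}
\label{sec:noncover}

In this section the ground field is $\kb$, and a form is a homogeneous
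polynomial in $x_0,x_1,x_2$.

\subsection{Powers and tangent lines}

Let $C\colon\Phi=0$ be a nonsingular plane curve of degree $N$.
A form vanishes on $C$ only if it is a multiple of $\Phi$. Any other
form $F$ cuts out a divisor $\dv F$ on $C$. We use two classical facts,
due to Max Noether and valid in every characteristic.
\begin{itemize}
\item[(N1)] If $f\in\kb(C)^*$ and $(f)+\dv F\ge0$, then $f=F'/F$ on $C$
for some form $F'$ of the same degree as $F$
\cite[Exercise~II.8.4]{Har77}.
\item[(N2)] A nonconstant function on $C$ has degree at least $N-1$
\cite[Theorem~2.1]{Har86}.
\end{itemize}

\begin{lemma}
\label{lem:power}
Let $m\ge3$, and let $F_0,F_m$ be coprime nonzero forms of degree
$d<2N/3$. If $F_m/F_0=f^m$ on $C$ for some $f\in\kb(C)$, then $F_0$ and
$F_m$ are $m$-th powers of forms.
\end{lemma}
\begin{proof}
The divisor $i(f)+\dv F_0$ is effective for $i=0$ and $i=m$, hence for
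every $i$ in between. By (N1), there are forms $F_1,\ldots,F_{m-1}$ of
degree $d$ with $F_i/F_0=f^i$ on $C$. We claim that the quotients
$F_{i+1}/F_i$ all coincide as rational functions on the plane.
Then $F_m/F_0=(F_1/F_0)^m$ on the plane, and unique factorization
finishes the proof.

If the claim fails, then, since $m\ge3$, some matrix
\[
 \begin{pmatrix}
 F_j&F_{j+1}&F_{j+2}\\ F_{j+1}&F_{j+2}&F_{j+3}
 \end{pmatrix}
\]
has rank two. Its signed $2\times2$ minors vanish on $C$, so they are
$\Phi G_0,\Phi G_1,\Phi G_2$, where the $G_i$ are forms of degree
$2d-N<N$, not all zero. The minors give the relation
$G_0F_j+G_1F_{j+1}+G_2F_{j+2}=0$, whence
\[
 G_0+G_1f+G_2f^2=0\quad\text{on }C.
\]
It follows that $f=V/U$ on $C$ for nonzero forms $U,V$ of degree
$2d-N$. Indeed, if $G_2=0$, then $f=-G_0/G_1$. If $G_2\ne0$, then the
equality $G_2f=-G_1-G_0/f$, read at the poles of $f$, shows that
$(f)+\dv G_2\ge0$, and (N1) applies.

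Each form $UF_{i+1}-VF_i$ now vanishes on $C$ and has degree $3d-N<N$,
so it is zero. The rows of the matrix are therefore proportional,
a contradiction.
\end{proof}

From now on $C$ is $\HH_Q$, in its Fermat model
$\Phi=x_0^N+x_1^N+x_2^N$. For each $P\in\HH_Q$ fix a coordinate vector
$(p_0,p_1,p_2)$, also written $P$. The tangent line at $P$ is given by
$L_P=\sum p_i^Qx_i$, and for any vector $u$ we have
\begin{equation}
\label{eq:line}
 \Phi(au+bP)=L_P(u)\,ab^Q+\Bigl(\sum u_i^Qp_i\Bigr)a^Qb+\Phi(u)\,a^N.
\end{equation}
When $L_P(u)=0$ this is divisible by $a^Q$, so $\dv L_P\ge QP$.
As $2Q>N$, distinct points have distinct tangent lines.
For an effective divisor $D=\sum m_PP$, put $L_D=\prod L_P^{m_P}$. Then
\begin{equation}
\label{eq:tangents}
 \dv L_D=QD+D',\qquad D'\ge0,\qquad \deg D'=\deg D.
\end{equation}
A form that vanishes on $\HH_Q$ to order less than $Q$ at each point of
$D$ is coprime to $L_D$.

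\subsection{The two fibres}

Suppose that $1<r<n$ and that $\pi\colon\HH_Q\to T$ is a separable
covering of degree $d$. We regard $y,z$ as functions on $\HH_Q$, and
rescale $z$ so that $z^N=y(1-y^c)^R$. Put $D_0=\pi^*P_0$,
$D_\infty=\pi^*P_\infty$ and $s=Q/A$. Here $c\ge2$, $s\ge3$ and
$R\ge4$. From $csR=Q-s$ we get
\begin{equation}
\label{eq:numbers}
 N=csR+s+1,\qquad \delta=\gcd(R,s+1),\qquad sR<Q/2.
\end{equation}

\begin{proposition}
\label{prop:infinity}
There are coprime forms $U,V$ of degree $d/s\le R$ such that
$L_{D_\infty}=U^s$ and $z=V/U$.
\end{proposition}
\begin{proof}
The Hurwitz formula for $\pi$ reads
\begin{equation}
\label{eq:Hurwitz}
 N(Q-2)=d(2g-2)+\deg\Diff(\pi).
\end{equation}
Since $\delta\le R<Q/6$, we have $2g-2\ge2(Q-\delta)>3Q/2$.
Hence $d<2N/3<Q$.

The function $z^s$ has pole divisor $QD_\infty$. By
\eqref{eq:tangents} and (N1), it equals $Z/L_{D_\infty}$ for a form $Z$
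of degree $d$ with $\dv Z=s(z)_0+D_\infty'$. At a point of $D_\infty$
the order of $Z$ is at most $d<Q$, so $Z$ is coprime to $L_{D_\infty}$.
Lemma~\ref{lem:power} gives $L_{D_\infty}=U^s$ and $Z=V^s$. As $s$ is a
power of the characteristic, $z=V/U$.

In particular $s$ divides every multiplicity in $D_\infty$. So $\pi$ is
wildly ramified at each point of this fibre, and
$\Diff(\pi)\ge D_\infty$ by Dedekind's different theorem
\cite[Theorem~3.5.1]{Stichtenoth2009}. If $d/s\ge R+1$, then
$cd\ge csR+cs\ge Q+s$, and \eqref{eq:Hurwitz} gives
\begin{align*}
 Q^2-Q-2&\ge d(2g-1)\ge cd\bigl(Q+\tfrac12-\delta\bigr)
 \ge(Q+s)\bigl(Q+\tfrac12-\delta\bigr)\\
 &>Q^2+Q\bigl(s+\tfrac12-\delta\bigr)-s\delta>Q^2-Q,
\end{align*}
because $\delta\le s+1$ and $s\delta\le sR<Q/2$. This is absurd, so
$d/s\le R$.
\end{proof}

\begin{proposition}
\label{prop:zero}
There are forms $L,H,W$ of degrees $1,s,N$, with $L=0$ a tangent line
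of $\HH_Q$, such that $U=L^R$, $V^N=W^R$ and $y=(H/L^s)^R$.
\end{proposition}
\begin{proof}
We now know that $2d\le2sR<Q$. By \eqref{eq:divisors} and
\eqref{eq:tangents}, the function $yL_{D_\infty}/L_{D_0}$ has divisor
$D_0+D_\infty'-D_\infty-D_0'$. Its degree is at most $2d$, so it is
constant by (N2). Thus $y=Y/U^s$ for a scalar multiple $Y$ of
$L_{D_0}$.

The forms $Y$ and $U$ are coprime because the two fibres are disjoint.
At a point $P$ of $D_0$ we have $\ord_Pz\le d$ and
$\ord_PU\le\deg D_\infty'=d$. Hence $\ord_PV\le2d<Q$, and $V$ is also
coprime to $Y$. The equation of $T$ and \eqref{eq:numbers} give
\begin{equation}
\label{eq:Rth-power}
 \frac{UY}{V^{s+1}}=\frac{y}{z^{s+1}}
 =\Bigl(\frac{z^{cs}}{1-y^c}\Bigr)^R\quad\text{on }\HH_Q,
\end{equation}
and the forms on the left have degree at most
$(s+1)R\le\frac43sR<2N/3$. By Lemma~\ref{lem:power} and coprimality,
each of $U$, $Y$ and $V^{s+1}$ is an $R$-th power.
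Since $0<\deg U\le R$, we have $U=L^R$ with $L$ linear, and $L$ is a
tangent because it divides $L_{D_\infty}$. It remains to write $Y=H^R$
and $V^N=(V^{cs})^RV^{s+1}=W^R$.
\end{proof}

\subsection{Completion of the proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Propositions~\ref{prop:symmetry} and~\ref{prop:existence}, we need
only show that a covering with $1<r<n$ forces $r\mid n$.
Any covering is a power of the Frobenius morphism followed by a
separable map \cite[Proposition~3.10.2]{Stichtenoth2009}. The Frobenius
twists of $\HH_Q$ are $\HH_Q$ itself, since it is defined over the
prime field. So we may take the covering to be separable, and
Proposition~\ref{prop:zero} applies.

With $h=H/L^s$, the equation $z^N=y(1-y^c)^R$ becomes
$(W/L^N)^R=(h-h^A)^R$. After multiplying $W$ by an $R$-th root of
unity, we conclude that the form
\[
 W+H^AL-HL^{N-s}
\]
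of degree $N$ vanishes on $\HH_Q$. It is not zero, since $L\nmid V$ and
so $L\nmid W$. Hence it is a nonzero scalar multiple of $\Phi$.

Let $P$ be the point at which $L=0$ is tangent, and choose a vector $u$
with $L(u)=1$. For a form $F$, write $F(b)=F(u+bP)$. Then $L(b)=1$, and
\eqref{eq:line} gives the polynomial identity
\begin{equation}
\label{eq:one-variable}
 W(b)+H(b)^A-H(b)=\beta b^Q+\gamma b+\epsilon,\qquad\beta\ne0.
\end{equation}
Suppose that $V(b)$ has degree $j\ge1$. Then $W(b)$ has degree
$Nj/R>s$. This degree is not divisible by $A$, because $\gcd(N,A)=1$
and $j\le R<A$. But $\deg H(b)\le s$, so all terms of degree greater
than $s$ in \eqref{eq:one-variable}, apart from those of $W(b)$, have
exponents divisible by $A$. This contradiction shows that $V(b)$ and
$W(b)$ are constant.

The term $b^Q$ must therefore come from $H(b)^A$, so $b^{Q/A}$ occurs
in $H(b)$. Let $i$ be the least integer of the form $Q/A^\ell$, with
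$\ell\ge1$, such that $b^i$ occurs in $H(b)$. By minimality $b^i$ does
not occur in $H(b)^A$, so it occurs on the right side of
\eqref{eq:one-variable}. Hence $i=1$. Thus $Q=A^\ell$, that is,
$r\mid n$.
\end{proof}

\section{Automorphisms and isomorphisms}
\label{sec:aut}

Assume that $1<r<n$ and $\delta=1$, and continue to work over $\kb$.
Each $\alpha\in\F_q\cup\{\infty\}$ now has a single point $P_\alpha$
above it, and $NP_\alpha\sim NP_\infty$. Let $\Sigma$ be the sum of
these $q+1$ points. The canonical divisor $K_T=(dy)$ is
$Q\Sigma-2NP_\infty$, so
\begin{equation}
\label{eq:Sigma}
 \Sigma\sim cNP_\infty-K_T.
\end{equation}
The function $z$ has order $1$ at $P_0$, order $-A$ at $P_\infty$, and
order $R$ at the other $c\ge2$ points of $\Sigma$. These three values
are distinct modulo $N$, since
\begin{equation}
\label{eq:small}
 R>q,\qquad R+A=qR+1<N.
\end{equation}

\begin{lemma}
\label{lem:rigid}
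The only effective divisor linearly equivalent to $\Sigma$ is $\Sigma$.
\end{lemma}
\begin{proof}
The Riemann--Roch space $\LL(\Sigma)$ is stable under the Galois group
of $\kb(T)/\kb(y)$. It is therefore spanned by nonzero functions
$f=z^j\phi(y)$ with $0\le j<N$. The orders $u,v$ of such an $f$ at
$P_0,P_1$ lie in $[-1,q]$, and satisfy $u\equiv j$ and $v\equiv jR$
modulo $N$. Since $|uR-v|\le qR+1<N$, we get $v=uR$, and $R>q$ forces
$u=0$. So $j=0$ and $f\in\kb(y)$. As $f$ has degree at most $q+1<N$, it
is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $r'$ also satisfy the hypotheses, and identify $T_{q,n,r'}$ with
$T$ by means of a given isomorphism. We mark the objects belonging to
$T_{q,n,r'}$ with primes.

We first check that $NP_\infty'\sim NP_\infty$; compare
\cite[Proposition~3.8]{GSY2015}. Let $\Fr$ be the Frobenius of $T$ over
$k$. As $T$ is maximal, $QX+\Fr X\sim NP_\infty$ for every point $X$
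\cite[Corollary~1.2]{FGT1997}, that is, $NX-NP_\infty\sim X-\Fr X$.
Take distinct points $X_1=P_\infty'$, $X_2$, $X_3$ of $\Sigma'$.
From $NX_i\sim NX_1$ we obtain
\[
 X_i+\Fr X_1\sim X_1+\Fr X_i\qquad(i=2,3).
\]
If $\Fr X_1\ne X_1$, the two sides are different divisors, so both
$X_2+\Fr X_1$ and $X_3+\Fr X_1$ move in a pencil of degree two.
Such a pencil is unique because $g\ge2$, so $X_2\sim X_3$, which is
impossible. Hence $\Fr X_1=X_1$, as required.

Now \eqref{eq:Sigma} and Lemma~\ref{lem:rigid} give $\Sigma'=\Sigma$.
The divisor of $y'$ is then of the form $N(P_\alpha-P_\beta)$, so $y'$
is a fractional linear function of $y$. By Kummer theory
$z'=z^j\phi(y)$ with $\gcd(j,N)=1$. At the points of $\Sigma$, the
orders of $z'$ are thus $j$ times those of $z$ modulo $N$. Looking at
the two residues that are not repeated, we see that
$\{P_0',P_\infty'\}=\{P_0,P_\infty\}$.

If the two points were exchanged, then $j\equiv-A'$ and $-jA\equiv1$,
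so $q^{r+r'}\equiv1\pmod N$. This cannot happen, since $q$ has order
$2n$ modulo $q^n+1$ and $0<r+r'<2n$. Therefore $j\equiv1$ and
$A\equiv A'\pmod N$, which gives $r=r'$. The functions $y',z'$ now have
the same divisors as $y,z$, so $y'=\mu y$ and $z'=\lambda z$ for nonzero
constants $\mu,\lambda$. Such functions satisfy \eqref{eq:model}
exactly when $\mu=\lambda^N$ and $\mu^c=1$.
\end{proof}

\section*{Declaration on the use of AI}

This paper, including its proofs, was written by an AI system.
It has not been checked by a human referee.

\end{document}
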